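\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{geometry}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{constr}[prop]{Construction}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\newtheorem{expl}[prop]{Example}

\newcommand{\db}[1]{\{\!\{#1\}\!\}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\At}{\widetilde{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\otr}{otr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\area}{ar}

\title{Involutive Lie bialgebras from acyclic quivers\\ and an elliptic Goldman-Turaev bialgebra}
\author{Claude}
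\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every double bracket on an acyclic quiver which satisfies the Jacobi identity modulo gauge transformations makes the space of loops in the quiver an involutive Lie bialgebra, and gives a Batalin-Vilkovisky operator on its $\mathrm{Q}(N)$-character varieties. The Goldman-Turaev bialgebras of surfaces with boundary, the necklace Lie bialgebras and Perry's augmented necklace Lie bialgebras are special cases. We extend the augmented operations to loops on a surface, answering a question of Perry, and construct elliptic deformations of the Goldman-Turaev bialgebra in every genus. An explicit sum over Young diagrams uniformises the elliptic bialgebras and shows that they are formal.
\end{abstract}

\tableofcontents

\section{Introduction}
The span of the nontrivial free homotopy classes of loops on an oriented surface is an involutive Lie bialgebra (IBL algebra), whose operations smooth intersections and self-intersections \cite{Gol,Tur,Cha}. Cyclic paths in a double quiver form another one, the \textit{necklace Lie bialgebra}, whose operations $(\br^-,\delta^-)$ delete an arrow together with its opposite \cite{Gin,BL,Sch}. In both cases the bracket and cobracket combine into a Batalin-Vilkovisky (BV) operator on a space of representations attached to the queer supergroup $\mathrm{Q}(N)$ \cite{ANPS,Bar,PP}. Perry \cite{Per} recently found a third example, the \textit{augmented} necklace Lie bialgebra $(\br^+,\delta^+)$, which duplicates the two arrows. He asked where it comes from, and whether it has a counterpart on surfaces that gives new structures on character (super)varieties.

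All three brackets come from double brackets in the sense of Van den Bergh \cite{VdB,MT}. Many other double brackets give Lie algebras, among them the elliptic ones of Odesskii and Sokolov \cite{OS}. Cobrackets have been scarcer. The divergence formulas of \cite{AKKN,Tan} express the Turaev and necklace cobrackets through double brackets, and so suggest a candidate in general. The difficulty is to show that such a candidate satisfies the axioms.

In this paper we show that on a quiver \textit{without oriented cycles} there is nothing further to check: the Jacobi identity modulo gauge transformations implies all the IBL axioms. Loops are allowed to run backwards along arrows, so this setting covers surfaces with boundary and, after subdividing arrows, double quivers. Geometrically, it asks that the Poisson structure extend from the character variety to a projective moduli space of quiver representations. The coJacobi and cocycle conditions follow by contracting the Jacobi identity. Involutivity is harder, and we deduce it from the integrality of traces in a discrete algebra of matrix Laurent series. This algebra is modelled on the orders that Polishchuk attaches to pairs of spherical objects \cite{Pol2}.

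To apply the theorem to surfaces, we deform the Fock-Rosly bracket \cite{FR} of a ribbon graph by a count of rectangles. Such counts are known to solve the associative Yang-Baxter equation \cite{Pol1,LP}. What we add is the cobracket, and the observation that one square gives the necklace operations while its neighbour gives the augmented ones. When the squares tile a torus, the resulting Lie bialgebra is elliptic. We compare it with the Goldman-Turaev bialgebra through a doubly periodic version of the boundary measurement of networks, whose Poisson property on discs and cylinders is due to \cite{GSV,AOS}.

Our surface structures depend on a spine, so we treat neither closed surfaces nor the further question of \cite{Per} about factorisation homology.

\subsection*{Conventions}
The ground field $\Bbbk$ has characteristic zero. Quivers are finite and connected, with at least one arrow. Their source and target maps are $s$ and $t$, and paths are read from left to right. As in \cite{Tur}, constant loops are set to zero. As in \cite{Sch,Per}, cobrackets carry a factor $\frac12$. A tensor $u$ with two factors is written $u'\otimes u''$, with a sum understood. Superscripts on an operator name the tensor factors on which it acts, $P$ is the flip, and $\cyc F=F^{123}+F^{231}+F^{312}$. Matrix units are denoted $E_{ab}$.

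\subsection*{Outline and summary of results}
In \S\ref{sec:prelim} we attach operations $\br$ and $\delta$ on the space $\LL$ of loops to any double bracket on an acyclic quiver. They depend linearly on the double bracket. In \S\ref{sec:BV} and \S\ref{sec:inv} we prove the main result (Theorem \ref{thm:main}): \textit{if the double bracket is gauged Poisson, then $(\LL,\br,\delta)$ is an IBL algebra, and odd traces map $\bigwedge\LL$ to a BV algebra of functions on the $\mathrm{Q}(N)$-character variety.}
\medskip

In \S\ref{sec:surf} we deform the Goldman-Turaev bialgebra (Theorem \ref{thm:rect}). For every quiver we obtain a surface to whose loops the operations $(\br^\pm,\delta^\pm)$ extend. Each of the two pairs is compatible with the Goldman-Turaev operations, and inverting arrows exchanges them up to sign (Corollary \ref{cor:aug}). On the one-holed torus, all three structures lie in a nine-dimensional vector space of IBL structures (Proposition \ref{prop:nine}).
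\medskip

In \S\ref{sec:ell} we study the elliptic Lie bialgebras $\LL_q$, where $\LL_0$ is the Goldman-Turaev bialgebra. We give an explicit isomorphism between $\LL_q$ and $\LL_0$ over power series in $q$ (Theorem \ref{thm:theta}). It identifies their completions for every complex $|q|<1$, which extends Goldman-Turaev formality to the elliptic case (Corollary \ref{cor:formal}).

\section{Preliminaries}\label{sec:prelim}
Let $Q$ be an acyclic quiver, $A=\Bbbk Q$ its path algebra, and $e_k$ the constant paths. Inverting all arrows gives the algebra $\At$ of the fundamental groupoid, which is spanned by \textit{walks}. Put
\[
\LL=\At\big/\big([\At,\At]+\textstyle\sum_k\Bbbk e_k\big),
\]
and write $x\mapsto|x|$ for the projection. The nontrivial free homotopy classes of loops in $Q$ form a basis of $\LL$. Acyclicity says that $|A|=0$.

\subsection{Double brackets and loop operations}
A \textbf{double derivation} is a linear map $D:A\to A\otimes A$ that kills the $e_k$ and satisfies $D(xy)=D(x)y+xD(y)$, where $x(u'\otimes u'')y=xu'\otimes u''y$. The \textbf{gauge element} at a vertex $k$ is the double derivation $G_k(x)=xe_k\otimes e_k-e_k\otimes e_kx$.

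A \textbf{double bracket} is an operator $r:x\otimes y\mapsto\db{x,y}$ on $A\otimes A$ that is a double derivation in $y$ and satisfies $r^{21}=-r$. It extends uniquely to $\At$. Its values on arrows may be any antisymmetric family with
\[
\db{a,b}\in e_{s(b)}Ae_{t(a)}\otimes e_{s(a)}Ae_{t(b)} .
\]
Its \textbf{triple bracket} is $T=\cyc(r^{12}r^{23})$. Following \cite{VdB}, three double derivations define the operator
\[
\langle D_1D_2D_3\rangle(x\otimes y\otimes z)=D_3(z)'D_1(x)''\otimes D_1(x)'D_2(y)''\otimes D_2(y)'D_3(z)''.
\]

\begin{defn}[cf.\ \cite{FV}]
A double bracket is \textbf{gauged Poisson} if $T$ is a sum of operators $\cyc\langle D_1D_2G_k\rangle$.
\end{defn}

This includes double Poisson and double quasi-Poisson brackets \cite{VdB}. It is also the condition that Odesskii and Sokolov verify for their elliptic brackets on Kronecker quivers \cite[\S4.3]{OS}.

\begin{constr}\label{constr:ops}
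Let $r$ be any double bracket. By the Leibniz rules, $(x,y)\mapsto|\db{x,y}'|\otimes\db{x,y}''$ is a Hochschild $2$-cocycle of $\At$ with values in $\LL\otimes\At$, where $\At$ acts on the second factor. The corresponding square-zero extension splits uniquely once lifts of the arrows are chosen. Hence there is a unique linear map $\mu:\At\to\LL\otimes\At$ that kills the arrows and the $e_k$ and satisfies
\begin{equation}\label{eq:mu}
\mu(xy)=\mu(x)y+x\mu(y)+|\db{x,y}'|\otimes\db{x,y}''.
\end{equation}
This is the product rule of the self-intersection map on a surface \cite{AKKN}. Since $|A|=0$, we have $\mu(A)=0$. Define
\[
\br(|x|\otimes|y|)=|\db{x,y}'\db{x,y}''|,\qquad
\delta|x|=\tfrac12\big(\mu(x)'\otimes|\mu(x)''|-|\mu(x)''|\otimes\mu(x)'\big).
\]
The bracket is that of \cite{VdB}. The cobracket is well defined because, by \eqref{eq:mu}, the image of $\mu(xy-yx)$ in $\LL\otimes\LL$ is symmetric.
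\end{constr}

If $x_1,\dots,x_n$ are walks killed by $\mu$, then, with indices read cyclically,
\begin{equation}\label{eq:delta}
\delta|x_1\cdots x_n|=\frac12\sum_{k\ne l}|\db{x_k,x_l}'x_{k+1}\cdots x_{l-1}|\otimes|\db{x_k,x_l}''x_{l+1}\cdots x_{k-1}|.
\end{equation}

\subsection{Sources and sinks}
We use $i$ for sources of $Q$ and $j$ for sinks. Put $U_{ij}=e_iAe_j$ and $U=\bigoplus U_{ij}$. Let $e_i,e_j\in\End U$ also denote the projections onto paths with source $i$, respectively target $j$. Let $Q^{\mathrm b}$ be the quiver whose vertices are the sources and sinks of $Q$ and whose arrows are the paths spanning $U$. We call $Q$ \textit{bipartite} if $Q=Q^{\mathrm b}$. A double bracket $r$ preserves $U\otimes U$, so it restricts to $Q^{\mathrm b}$. Put $C=P^{12}P^{23}$.

\begin{lem}\label{lem:bip}
If $r$ is gauged Poisson, then on $U^{\otimes3}$ we have
\begin{equation}\label{eq:bip}
T=\sum_i\cyc(\sigma_i^{12}e_i^3)+C\sum_j\cyc(\tau_j^{12}e_j^3)
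\end{equation}
for some $\sigma_i,\tau_j\in\End(U\otimes U)$ which map
\begin{equation}\label{eq:types}
\sigma_i:U_{i'j}\otimes U_{ij'}\to U_{ij}\otimes U_{i'j'},\qquad
\tau_j:U_{ij}\otimes U_{i'j'}\to U_{ij'}\otimes U_{i'j}
\end{equation}
and kill the other summands. The converse holds if $Q$ is bipartite.
\end{lem}
\begin{proof}
On $U$ we have $G_i(z)=-e_i\otimes e_iz$ and $G_j(z)=ze_j\otimes e_j$, and the other $G_k$ vanish. Since $Ae_i=\Bbbk e_i$ and $e_jA=\Bbbk e_j$, the operators $\langle D_1D_2G_i\rangle$ and $\langle D_1D_2G_j\rangle$ send $x\otimes y\otimes z$ to tensors of the form $\sigma_i(x\otimes y)\otimes e_iz$ and $ze_j\otimes\tau_j(x\otimes y)$, respectively. If $Q$ is bipartite, every matrix unit allowed by \eqref{eq:types} is obtained from double derivations that are nonzero on a single arrow.
\end{proof}

\section{Gauged Poisson brackets and the BV story}\label{sec:BV}

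\subsection{The construction}
Let $\mathfrak q=\mathrm{Mat}_N\otimes\Bbbk[\xi]$, where $\xi$ is odd and $\xi\xi=1$. By a \textit{matrix} we mean an even element $X=X_{\bar0}+\xi X_{\bar1}$ of $\mathfrak q$ tensored with a commutative superalgebra. Its \textit{odd trace} $\otr X=\tr X_{\bar1}$ satisfies $\otr XY=\otr YX$. Invertible matrices form the supergroup $\mathrm{Q}(N)$.

Let $\mathcal O_N$ be the algebra of functions on $\mathrm{Q}(N)^{Q_1}$. Each walk $x$ has a holonomy matrix $X_x$ with entries in $\mathcal O_N$, and we put
\[
\XX(x_1\otimes\dots\otimes x_n)=X_{x_1}\otimes\dots\otimes X_{x_n}\in\mathfrak q^{\otimes n}\otimes\mathcal O_N .
\]
The functions invariant under the gauge action $X_a\mapsto g_{s(a)}X_ag_{t(a)}^{-1}$ form the algebra $\mathcal O_N^{\mathrm{inv}}$ of functions on the character variety $\mathrm{Hom}(\pi_1Q,\mathrm{Q}(N))/\mathrm{Q}(N)$. Since $\otr1=0$, odd traces of holonomies define a superalgebra map $\otr:\bigwedge\LL\to\mathcal O_N^{\mathrm{inv}}$.

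The odd Casimir element $\Omega=\sum_{k,l}(\xi E_{kl}\otimes E_{lk}-E_{kl}\otimes\xi E_{lk})$ is the flip of $\Bbbk^N\otimes\Bbbk^N$ times $\xi\otimes1-1\otimes\xi$. Multiplying out gives, for matrices $X$ and $Y$,
\begin{equation}\label{eq:Omega}
\Omega^{21}=-\Omega,\qquad\Omega\Omega=2,\qquad
\Omega^{23}\Omega^{12}=\Omega^{12}\Omega^{31}=\Omega^{31}\Omega^{23},\qquad
\Omega\,(X\otimes Y)=(Y\otimes X)\,\Omega .
\end{equation}
Copies of $\Omega$ in disjoint pairs of factors anticommute. To avoid further signs, adjoin an odd constant $\eta$. Then $\eta\Omega=u'\otimes u''$ is a sum of tensor products of (even) matrices. From $[\eta\xi,X]=2\eta X_{\bar1}$ and $\otr(\eta\xi X)=-\eta\tr X_{\bar0}$ we get
\begin{equation}\label{eq:fierz}
u'Xu''=2\eta\otr X,\qquad\otr(u'X)\otr(u''Y)=-\eta\otr XY .
\end{equation}
In particular $u'u''=u''u'=0$.

\begin{defn}
Given a double bracket, let $\Delta$ be the odd second order differential operator on $\mathcal O_N$ that kills $1$ and the entries of the $X_a$, and satisfies
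\[
\Delta\XX(a\otimes b)=\Omega\,\XX(\db{a,b})
\]
for all arrows $a,b$. This is consistent because $\Omega$ and $r$ are both antisymmetric.
\end{defn}

By the last identity in \eqref{eq:Omega}, $\Delta$ commutes with the gauge action, so it preserves $\mathcal O_N^{\mathrm{inv}}$. Extend $\delta$ and $\br$ to odd operators of orders one and two on $\bigwedge\LL$ in the usual way. The next statement generalises the odd trace calculations of \cite{ANPS,PP,Per}.

\begin{prop}\label{prop:otr}
For any double bracket, $\Delta\circ\otr=\otr\circ(2\delta-\br)$.
\end{prop}
\begin{proof}
For all walks $x,y$ we have
\begin{equation}\label{eq:second}
\Delta(X_x\otimes X_y)-\Delta X_x\otimes X_y-X_x\otimes\Delta X_y=\Omega\,\XX(\db{x,y}),
\end{equation}
since this holds for arrows and, by \eqref{eq:Omega}, both sides obey the same Leibniz rules. Multiply the two factors together and use the first identity in \eqref{eq:fierz}. Comparison with \eqref{eq:mu} gives $\Delta X_x=2\otr(\mu(x)')X_{\mu(x)''}$, so $\Delta\otr|x|=2\otr(\delta|x|)$. Next apply $\otr$ to each factor of \eqref{eq:second} and use the second identity in \eqref{eq:fierz}. The failure of the Leibniz rule for $\Delta$ on $\otr|x|\cdot\otr|y|$ comes out as $-\otr\br(|x|\otimes|y|)$. As both operators have order two, this suffices.
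\end{proof}

The following lemma is proved by a standard argument; compare \cite{Eti}.

\begin{lem}\label{lem:inj}
An element of $\bigwedge\LL$ that is killed by $\otr$ for every $N$ is zero.
\end{lem}
\begin{proof}
We may assume that $\Bbbk$ is algebraically closed. Let $\gamma_1,\dots,\gamma_n$ be distinct nontrivial loop classes. Free groups are conjugacy separable, so these classes stay distinct and nontrivial in a finite quotient of $\pi_1Q$. By the character theory of that quotient, no nonzero combination of the functions $\tr\gamma_k$ is constant on $GL_N^{Q_1}$ when $N$ is large. The forms $d\tr\gamma_k$ are thus linearly independent over $\Bbbk$. After increasing $N$ they are independent at a single point, namely a direct sum of finitely many representations. Their wedge products are then independent too. But if we identify $X_{a,\bar1}$ with $dX_{a,\bar0}$, then $d\tr\gamma_k$ is the term of lowest order of $\otr\gamma_k$ in the odd variables.
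\end{proof}

\subsection{The square of the operator}

\begin{prop}\label{prop:square}
Suppose that $Q$ is bipartite and that \eqref{eq:bip} holds. Put $w_i=\sigma_i''\sigma_i'$ and $w_j=\tau_j'\tau_j''$. On $\mathcal O_N^{\mathrm{inv}}$, the operator $\Delta\Delta$ is the derivation induced by $-\sum_kw_ke_k\in\End U$, where $k$ runs over all vertices.
\end{prop}
\begin{proof}
For operators $Y$, $K$, $F$ on $U$, $U^{\otimes2}$, $U^{\otimes3}$, let $[Y]$, $[K]$, $[F]$ be the differential operators that send $\XX(\mathbf a)$, for $\mathbf a\in U^{\otimes n}$, to
\[
\sum_k\XX(Y^k\mathbf a),\qquad\sum_{k,l}\XX(K^{kl}\mathbf a),\qquad\sum_{k,l,m}\Omega^{lm}\Omega^{kl}\XX(F^{klm}\mathbf a),
\]
respectively. The sums are over distinct indices. We write $\equiv$ between operators that agree on $\mathcal O_N^{\mathrm{inv}}$.

We have $\Delta\XX(\mathbf a)=\sum_{k<l}\Omega^{kl}\XX(r^{kl}\mathbf a)$. When $\Delta$ is applied twice, the terms with disjoint pairs of indices cancel. By \eqref{eq:Omega} we have $[\cyc F]=3[F]$, so
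\[
-\Delta\Delta=[rr]+[r^{12}r^{23}]=[rr]+\sum_i[\sigma_i^{12}e_i^3]+\sum_j[C\tau_j^{12}e_j^3].
\]

For a source $i$, consider the gauge vector field $\XX(\mathbf a)\mapsto\sum_m(u'')^m\XX(e_i^m\mathbf a)$, followed by the second order operator $\XX(\mathbf a)\mapsto\sum_{k\ne l}(u')^l\Omega^{kl}\XX(\sigma_i^{kl}\mathbf a)$. The composite kills invariants, and sends $\XX(\mathbf a)$ to
\[
\sum_m\sum_{k\ne l}(u'')^m(u')^l\,\Omega^{kl}\,\XX(\sigma_i^{kl}e_i^m\mathbf a).
\]
The terms with $m\ne k,l$ give $\eta[\sigma_i^{12}e_i^3]$. Those with $m=l$ vanish because $u''u'=0$. Those with $m=k$ contain $\eta\Omega^{lk}\Omega^{kl}=-2\eta$. Hence $[\sigma_i^{12}e_i^3]\equiv2[\sigma_ie_i^1]$.

For a sink $j$, the last two identities in \eqref{eq:Omega} show that $[C\tau_j^{12}e_j^3]$ sends $\XX(\mathbf a)$ to $\sum\XX(\tau_j^{kl}e_j^m\mathbf a)\Omega^{kl}\Omega^{mk}$. Take the gauge vector field $\XX(\mathbf a)\mapsto\sum_m\XX(e_j^m\mathbf a)(u')^m$, followed by $\XX(\mathbf a)\mapsto\sum_{k\neq l}\XX(\tau_j^{kl}\mathbf a)\Omega^{kl}(u'')^k$. The same argument gives $[C\tau_j^{12}e_j^3]\equiv2[\tau_je_j^2]$. Altogether $-\Delta\Delta\equiv[K]$, where
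\begin{equation}\label{eq:K}
K=rr+H+H^{21},\qquad H=\sum_i\sigma_ie_i^1+\sum_j\tau_je_j^2 .
\end{equation}

To find $K$, apply the contraction $c(\alpha\otimes\beta\otimes\gamma)=\beta\alpha\otimes\gamma$ to \eqref{eq:bip}, viewed as an identity in $(\End U)^{\otimes3}$. Writing two copies of $r$ as $\alpha\otimes\beta$ and $\gamma\otimes\zeta$, we get
\[
c(T)=\beta\gamma\alpha\otimes\zeta+\alpha\zeta\otimes\beta\gamma+\zeta\beta\gamma\otimes\alpha=-rr,
\]
because the outer terms cancel by antisymmetry. As $c(F)=\tr_2(P^{12}F)$, we also have $c(C(\alpha\otimes\beta\otimes\gamma))=\alpha\otimes\beta\gamma$. So the terms on the right of \eqref{eq:bip} contract to
\[
w_i\otimes e_i+\sigma_ie_i^1+(e_i^2\sigma_i)^{21}\qquad\text{and}\qquad
e_j\otimes w_j+\tau_je_j^2+(e_j^1\tau_j)^{21}.
\]
By \eqref{eq:types}, $e_i^2\sigma_i=\sigma_ie_i^1$ and $e_j^1\tau_j=\tau_je_j^2$. Therefore
\begin{equation}\label{eq:contract}
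-K=\sum_iw_i\otimes e_i+\sum_je_j\otimes w_j .
\end{equation}
Finally $[e_k]$ is a gauge vector field, so $[w_k\otimes e_k]=[w_k][e_k]-[w_ke_k]\equiv-[w_ke_k]$.
\end{proof}

Proposition \ref{prop:square} already yields every axiom except involutivity. For that we need the following result, which is proved in \S\ref{sec:inv}.

\begin{prop}\label{prop:trace}
Let $U$ be a finite-dimensional vector space, and let $r,\sigma,\tau\in\End(U\otimes U)$ satisfy $r^{21}=-r$ and
\begin{equation}\label{eq:kron}
\cyc(r^{12}r^{23})=\cyc\sigma^{12}+C\cyc\tau^{12}.
\end{equation}
Then $\sigma''\sigma'+\tau'\tau''=0$.
\end{prop}

\begin{thm}\label{thm:main}
For every gauged Poisson double bracket on an acyclic quiver, $(\LL,\br,\delta)$ is an involutive Lie bialgebra. For every $N$, the operator $\Delta$ is a BV operator on $\mathcal O_N^{\mathrm{inv}}$, and
\[
\textstyle\otr:(\bigwedge\LL,\,2\delta-\br)\to(\mathcal O_N^{\mathrm{inv}},\Delta)
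\]
is a map of BV algebras.
\end{thm}
\begin{proof}
Suppose first that $Q$ is bipartite. We have $w_i=\tr_2(P\sigma_i)$ and $w_j=\tr_1(P\tau_j)$. By \eqref{eq:types}, these operators preserve $U_{ij}$, and their restrictions to it involve only the restrictions of $\sigma_i$ and $\tau_j$ to $U_{ij}\otimes U_{ij}$. On $U_{ij}^{\otimes3}$, equation \eqref{eq:bip} becomes \eqref{eq:kron}. So Proposition \ref{prop:trace} gives $w_i+w_j=0$ on $U_{ij}$, that is, $\sum_kw_ke_k=0$. By Proposition \ref{prop:square}, $\Delta\Delta=0$ on invariants.

For general $Q$, choose for each vertex $k$ a path $x_k$ from a source to $k$ and a path $y_k$ from $k$ to a sink. For an arrow $a:k\to l$ we have $x_kax_l^{-1}=(x_kay_l)(x_ly_l)^{-1}$. Hence $Q^{\mathrm b}$ is connected and $\pi_1Q^{\mathrm b}\to\pi_1Q$ is onto. This map has a section, because $\pi_1Q$ is free. So every invariant function for $Q$ is pulled back from one for $Q^{\mathrm b}$. Pullback commutes with $\Delta$, by \eqref{eq:second} and $\mu(A)=0$. Thus Lemma \ref{lem:bip} and the bipartite case give $\Delta\Delta=0$ on $\mathcal O_N^{\mathrm{inv}}$.

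By Proposition \ref{prop:otr} and Lemma \ref{lem:inj}, the operator $2\delta-\br$ squares to zero on $\bigwedge\LL$. The components $\bigwedge^3\to\bigwedge^1$, $\bigwedge^1\to\bigwedge^3$, $\bigwedge^1\to\bigwedge^1$ and $\bigwedge^2\to\bigwedge^2$ of this equation give the Jacobi, coJacobi, involutivity and cocycle conditions.
\end{proof}

In particular, each of the elliptic Lie algebras of \cite{OS}, taken modulo constants, is an IBL algebra.

\section{Involutivity}\label{sec:inv}
This section proves Proposition \ref{prop:trace}. Put $w=\sigma''\sigma'$ and $\bar w=\tau'\tau''$. Equations \eqref{eq:K} and \eqref{eq:contract} read
\[
rr+\sigma+\sigma^{21}+\tau+\tau^{21}=-w\otimes1-1\otimes\bar w .
\]
The left side is symmetric, so $w-\bar w$ is a scalar. Multiply by $P$ and take the trace. Since $P$ anticommutes with $r$, we have $\tr(Prr)=0$, and so $3\tr(w+\bar w)=0$. It therefore suffices to show that \textit{$\bar w$ is a scalar}. We may assume that $m=\dim U\ge2$.

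Let $M=\End U$ and $V=\mathfrak{sl}(U)$, and let $I$ be the kernel of the multiplication $V\otimes V\to M$. Let $B$ be the quadratic algebra with generators $V$ and relations $I$. Its quadratic dual $B^!$ has $B^!_1=V^*$ and $B^!_2=I^*$. View the inclusion $V\to M$ as an element $\theta=(\theta_{ab})\in B^!_1\otimes M$. Then $B^!$ is generated by the $\theta_{ab}$, with relations $\tr\theta=0$ and $\theta\theta=0$. Commutators in $B^!\otimes M$ are graded by the degree in $B^!$.

\begin{lem}\label{lem:koszul}\leavevmode
\begin{enumerate}
\item The map $B\to M[z]$ sending $Y\in V$ to $zY$ is injective.
\item If $F\in B_2^!\otimes M$ and $[\theta,F]=0$, then $F=[\theta,\phi]$ for some $\phi\in B_1^!\otimes M$.
\item An element of $B_3^!$ that anticommutes with every $\theta_{ab}$ is zero.
\end{enumerate}
\end{lem}
\begin{proof}
Take a quiver with two vertices, arrows $x_1,\dots,x_m$ in one direction and arrows $p_1,\dots,p_m$ in the other. Impose $\sum x_ap_a=0=\sum p_ax_a$. Then $\theta_{ab}=x_ap_b$ identifies $B^!$ with the algebra of closed paths at the first vertex. Order words lexicographically, with $x_1$ largest among the $x_a$ and $p_2$ largest among the $p_a$. The leading terms $x_1p_1$ and $p_2x_2$ do not overlap. So $B^!$ has a basis consisting of the monomials in the $\theta_{ab}$, $(a,b)\ne(1,1)$, that contain no factor $\theta_{a2}\theta_{2c}$.

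This is a PBW basis, so $B^!$ and $B$ are Koszul \cite[Ch.~4]{PoPo}. The dual PBW basis of $B$ is indexed by the words $\theta_{a2}\theta_{22}\cdots\theta_{22}\theta_{2c}$ in each degree $n\ge2$, so $\dim B_n=m^2$. Since $B_n\to z^nM$ is onto, (1) follows.

By (1), $M[z^{\pm1}]$ is the localisation of $B$ at the central element $z^2$. Hence
\[
HH^2(B,M[z^{\pm1}])=HH^2(M[z^{\pm1}])=HH^2(\Bbbk[z^{\pm1}])=0 .
\]
As $B$ is Koszul, the left side is the second cohomology of $B^!\otimes M[z^{\pm1}]$ with differential $[z\theta,-]$. This gives (2).

If $m\ge3$, multiplication by $\theta_{33}$ on either side preserves basis monomials and their order. So the leading terms of $\theta_{33}f$ and $f\theta_{33}$ cannot cancel in their sum when $f\ne0$. If $m=2$, the relations say that $B^!$ is the commutative coordinate ring of the cone $\theta_{11}\theta_{11}+\theta_{12}\theta_{21}=0$, which is a domain. Either way, (3) follows.
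\end{proof}

Put $\bar\tau=P\tau$, and define
\[
R(Y)=r'\tr(r''Y),\qquad S(Y)=\bar\tau'\tr(\bar\tau''Y).
\]
Note that $\tr S(Y)=\tr(\bar wY)$. For $Y,Z\in V$, multiply \eqref{eq:kron} by $1\otimes Z\otimes Y$ and take the trace over the last two factors. Using $C\cyc\tau^{12}=\cyc(P^{12}\bar\tau^{23})$, we obtain
\begin{equation}\label{eq:RB}
R\big(R(Y)Z+YR(Z)\big)-R(Y)R(Z)=\tr(\sigma'Z)\tr(\sigma''Y)+S(Y)Z+YS(Z)+\bar\tau''\tr(\bar\tau'YZ).
\end{equation}
Regard $R$ and $S$ as elements of $B_1^!\otimes M$. The element $[\theta,R]$ is traceless by antisymmetry of $r$, and it commutes with $\theta$ because $\theta\theta=0$. So there is an odd derivation $\partial$ of $B^!$ with $\partial\theta=[\theta,R]$. The last term of \eqref{eq:RB} vanishes on $I$. Restricted to $I$, that equation therefore says that
\begin{equation}\label{eq:start}
RR+[\theta,S]=\partial R+\omega\qquad\text{for some }\omega\in B_2^! .
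\end{equation}

\begin{lem}\label{lem:W}
There is a series $W=z\theta+R+z^{-1}S+\cdots\in B_1^!\otimes M(\!(z^{-1})\!)$ with $WW=\partial W+\omega$.
\end{lem}
\begin{proof}
For any series with these first three terms, $F=WW-\partial W-\omega$ is $O(z^{-1})$ by \eqref{eq:start}. Write $F=\sum_{n\ge1}z^{-n}F_n$. Applying $\partial$ gives the Bianchi identity
\[
[W,F]-\partial F=\partial\partial W+[\omega,W]+\partial\omega .
\]
The coefficient of $z$ shows that the derivation $\partial\partial+[\omega,-]$ kills $\theta$, and hence vanishes. The constant term is then $[\theta,F_1]=\partial\omega$. It follows that $[\theta,\partial\omega]=0$, so $\partial\omega=0$ by Lemma \ref{lem:koszul}(3).

Thus $[W,F]=\partial F$. If $F_n$ is the first nonzero coefficient of $F$, then $[\theta,F_n]=0$, so $F_n=[\theta,\phi]$ by Lemma \ref{lem:koszul}(2). Replacing $W$ by $W-z^{-n-1}\phi$ removes $F_n$ and leaves the first three terms of $W$ unchanged. The result follows by induction.
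\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trace}]
Let $\mathcal W\subset M(\!(z^{-1})\!)$ be the unital $\Bbbk$-algebra generated by the series $W(Y)$, $Y\in V$, filtered by the length of products. By Lemma \ref{lem:W}, the relations $I$ hold in $\operatorname{gr}\mathcal W$. So we have maps
\[
B\twoheadrightarrow\operatorname{gr}\mathcal W\to M[z],
\]
the second of which takes the term in $z^n$ of an element of filtration degree $n$. The composite is injective by Lemma \ref{lem:koszul}(1), so the second map is injective. Hence \textit{no nonzero element of $\mathcal W$ is $O(z^{-1})$.} Also, $\mathcal W$ spans $M(\!(z^{-1})\!)$ over $\Bbbk(\!(z^{-1})\!)$.

We now use Razmyslov's trace argument \cite{Raz}. Put $d=m^2$, and consider the Capelli polynomial
\[
\mathrm{cap}(x_1,\dots,x_d;y_0,\dots,y_d)=\sum_{\pi\in S_d}\operatorname{sgn}(\pi)\,y_0x_{\pi(1)}y_1\cdots x_{\pi(d)}y_d .
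\]
It is multilinear and is not an identity of $m\times m$ matrices. So its values on $\mathcal W$ span a nonzero $\Bbbk$-subspace $\mathfrak c\subset\mathcal W$. It is alternating in $d=\dim M$ variables, and left multiplication by $x$ has trace $m\tr x$. Therefore
\[
m\tr(x)\,\mathrm{cap}(x_1,\dots,x_d;y)=\sum_k\mathrm{cap}(x_1,\dots,xx_k,\dots,x_d;y),
\]
which shows that $\tr(x)\mathfrak c\subset\mathfrak c$ for all $x\in\mathcal W$.

Take $x=W(Y)-\frac1m\tr R(Y)$, so that $\tr x=z^{-1}\tr(\bar wY)+O(z^{-2})$. If $\tr x$ were nonzero, a high power of it would multiply a nonzero element of $\mathfrak c$ into a nonzero element of $\mathcal W$ that is $O(z^{-1})$. So $\tr(\bar wY)=0$ for every traceless $Y$, and $\bar w$ is a scalar.
\end{proof}

\section{The surface story}\label{sec:surf}

\subsection{Counting rectangles}
Let $h$ and $v$ be permutations of a finite set $Q_1$ which together act transitively. They define a bipartite quiver $Q$ whose sources are the cycles of $h$ and whose sinks are the cycles of $v$. Each element of $Q_1$ is an arrow between the two cycles that contain it. Use $h$ and $v$ as anticlockwise cyclic orders to thicken $Q$ to an oriented surface $\Sigma$. Its boundary components correspond to the cycles of $hv$. Every compact connected oriented surface with nonempty boundary arises in this way, as one sees by subdividing the edges of a spine.

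If $a$ lies in a cycle of $h$ of length $n$, put $\eps_h(a,h^ka)=\frac12-\frac kn$ for $0<k<n$. Let $\eps_h$ vanish on all other pairs, and define $\eps_v$ in the same way. These functions are antisymmetric. For $x$ in the cycle of $a$ we have
\begin{equation}\label{eq:step}
\eps_h(x,a)-\eps_h(x,ha)=\tfrac1n-\tfrac12(\delta_{x,a}+\delta_{x,ha}),
\end{equation}
and similarly for $v$. Define a double bracket $r_0=r_h+r_v$ by
\[
\db{a,b}_0=\eps_h(a,b)\,a\otimes b+\eps_v(a,b)\,b\otimes a .
\]

A \textit{visit} $I$ of a walk $x$ to a vertex is a factorisation $x=x_1x_2$ of the word $x$. Let $\partial I$ be the sum of the one or two arrows adjacent to the cut, each multiplied by its exponent in $x$. Writing $\eps$ for $\eps_h$ at sources and $\eps_v$ at sinks, the Leibniz rules give
\begin{equation}\label{eq:visits}
\db{x,y}_0=\sum_{I,I'}\eps(\partial I,\partial I')\,y_1x_2\otimes x_1y_2,\qquad
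\mu_0(x)=\sum_{I<I'}\eps(\partial I,\partial I')\,|x_2|\otimes x_1x_3 .
\end{equation}
Both sums are over pairs of visits to a common vertex. In the second, the two visits cut $x$ as $x_1x_2x_3$. The next lemma is a form of the Fock-Rosly description; compare \cite{FR,GK,ANPS}.

\begin{lem}\label{lem:GT}
The operations attached to $r_0$ are the Goldman bracket and the Turaev cobracket of $\Sigma$.
\end{lem}
\begin{proof}
Draw loops as parallel strands in the ribbons and as chords in the vertex discs. Number the $n$ ribbons at a vertex anticlockwise. Then $\eps(a,b)=\frac12\operatorname{sgn}(b-a)-\frac{b-a}n$, and the linear term does not contribute to the pairing of two chords. The signed intersection number of two chords is given by the same pairing $\frac12\operatorname{sgn}$, applied to the positions of the strands in place of those of the ribbons. The two differ only through pairs of strands in a common ribbon. Such a pair contributes $\frac12$ at one end of the ribbon and $-\frac12$ at the other, with the same resulting loops, so these contributions cancel.
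\end{proof}

\begin{constr}\label{constr:rect}
Choose weights $q_a$, $a\in Q_1$, with $q_a=0$ unless $hva=vha$. A \textit{region} is a finite union of unit lattice squares in the plane, taken up to translation, with its lattice points labelled by arrows. We require that the SW, SE, NW and NE corners of each square have labels of the form $a$, $ha$, $va$ and $hva=vha$. Its weight $\mathrm{wt}$ is the product of the $q_a$ over the SW labels of its squares. For a rectangular region, let $a,b,c,d$ be the labels of its SW, NE, NW and SE corners. Define a double bracket
\[
r_q=r_0+r_\square,\qquad r_\square=\sum_{\text{rectangles}}\mathrm{wt}\cdot(E_{ca}\otimes E_{db}-E_{db}\otimes E_{ca}).
\]
The sum makes sense if only finitely many terms are nonzero, if the weights are complex numbers of modulus less than $1$, or if they are formal variables. In the last case we work over the fraction field of the power series ring.
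\end{constr}

\begin{thm}\label{thm:rect}
The double bracket $r_q$ is gauged Poisson. It therefore defines an IBL structure on the loops in $\Sigma$, and a BV operator on each $\mathrm{Q}(N)$-character variety of $\Sigma$. When all weights vanish, the IBL structure is that of Goldman and Turaev.
\end{thm}
\begin{proof}
By Theorem \ref{thm:main} and Lemma \ref{lem:GT}, only the first claim needs proof. Define the \textit{hexagon}
\[
[c_1a_1c_2a_2c_3a_3]=\cyc(E_{c_1a_1}\otimes E_{c_2a_2}\otimes E_{c_3a_3}),
\]
which is unchanged by rotation through two places. Suppose that a letter $x$ occupies two cyclically adjacent places. Sum it over all arrows at the relevant source if the first of these places is odd, or at the relevant sink if it is even. The result is a gauge term, that is, a term of the form allowed in \eqref{eq:bip}. We calculate $T$ modulo such terms.

\textit{Terms quadratic in $r_0$.} The bracket $r_h$ contributes $\sum\eps_h(x,y)\eps_h(y,z)[xxyyzz]$, summed over triples in one cycle of $h$. For such a triple,
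\[
\big(\eps_h(x,y)+\eps_h(y,z)+\eps_h(z,x)\big)^2=\tfrac14(1-\delta_{xy}-\delta_{yz}-\delta_{zx}+2\delta_{xy}\delta_{yz}).
\]
A coefficient that does not depend on one of the three letters gives a gauge term. So the contribution reduces to $\frac1{12}\sum_x[xxxxxx]$. Likewise $r_v$ contributes $\sum\eps_v(x,y)\eps_v(z,y)[yxxzzy]$, which reduces to $-\frac1{12}\sum_x[xxxxxx]$. The mixed terms are $\sum\eps_v(x,y)(\eps_h(z,y)+\eps_h(y,z))[yxxyzz]=0$.

\textit{Terms linear in $r_0$.} A rectangle contributes its weight times the sum over $x$ of
\begin{align*}
&\big(\eps_h(x,c)-\eps_h(x,b)\big)[cadbxx]+\big(\eps_h(x,a)-\eps_h(x,d)\big)[caxxdb]\\
&\quad-\big(\eps_v(x,a)-\eps_v(x,c)\big)[cxxadb]-\big(\eps_v(x,d)-\eps_v(x,b)\big)[cadxxb].
\end{align*}
By \eqref{eq:step}, this reduces to
\begin{equation}\label{eq:sides}
-\sum_{x\in\text{top}}[cadbxx]-\sum_{x\in\text{bottom}}[caxxdb]+\sum_{x\in\text{left}}[cxxadb]+\sum_{x\in\text{right}}[cadxxb].
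\end{equation}
Here $x$ runs over the lattice points of a side, with the endpoints counted with coefficient $\frac12$. The two terms at each corner cancel, so we may omit the endpoints.

\textit{Terms quadratic in $r_\square$.} These come from two rectangles glued at a point $g$, which is the SW or NE corner of the first and the NW or SE corner of the second. The rectangles lie in adjacent quadrants at $g$. So they share a segment starting at $g$, along which their labels agree. The sign of the term is $+$ if this segment is vertical and $-$ if it is horizontal. Its hexagon lists the six other corners anticlockwise, beginning with a vertical side.

If the two sides containing the segment have different lengths, the union is an L-shaped region. Each such region arises exactly twice, from a vertical and from a horizontal cut, and the two terms cancel. If the sides have equal length, the union is a rectangle, and two of the six corners coincide at the far end $x$ of the segment. These terms are the negatives of those in \eqref{eq:sides}.
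\end{proof}

\subsection{Augmented operations on a surface}
Let $\Gamma$ be any quiver, possibly with cycles, and let $\overline\Gamma$ be its double. The classical and augmented necklace operations of \cite{Sch,Per} are given by $\br$ and \eqref{eq:delta} for the double brackets
\begin{equation}\label{eq:pm}
\db{x,\bar x}^-=e_{t(x)}\otimes e_{s(x)},\qquad\db{x,\bar x}^+=\bar xx\otimes x\bar x\qquad(x\in\Gamma_1).
\end{equation}
All brackets between arrows that are not opposite to each other vanish.

Subdivide each arrow $x$ of $\overline\Gamma$ by a new sink, writing $x=x_0x_1^{-1}$. This gives a bipartite quiver $Q$, in which $v$ exchanges $x_0$ and $x_1$. Choose cyclic orders at the sources such that $hx_0=\bar x_1$ and $hx_1=\bar x_0$ for all $x\in\Gamma_1$. The resulting surface $\Sigma_\Gamma$ has spine $\overline\Gamma$. It has one boundary component for each vertex of $\Gamma$, and its genus is the first Betti number of $\Gamma$.

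\begin{cor}\label{cor:aug}
The operations $(\br^\pm,\delta^\pm)$ extend from cyclic paths in $\overline\Gamma$ to all loops in $\Sigma_\Gamma$. For either sign and all $\alpha,\beta\in\Bbbk$, the pair
\[
(\alpha\,\br_{\mathrm{Goldman}}+\beta\,\br^\pm,\ \alpha\,\delta_{\mathrm{Turaev}}+\beta\,\delta^\pm)
\]
is an IBL structure, and $\otr$ intertwines it with a BV operator on the $\mathrm{Q}(N)$-character variety of $\Sigma_\Gamma$. The substitution $x\mapsto\bar x^{-1}$, $\bar x\mapsto x^{-1}$ carries $(\br^-,\delta^-)$ to $(-\br^+,-\delta^+)$.
\end{cor}
\begin{proof}
For $x\in\Gamma_1$, the permutations $h$ and $v$ commute at $x_0$ and at $x_1$. The corresponding unit squares give the brackets
\[
\db{x_0,\bar x_0}^-=x_1\otimes\bar x_1\qquad\text{and}\qquad\db{x_1,\bar x_1}^+=x_0\otimes\bar x_0 .
\]
Let $r^-$ and $r^+$ be their sums over $x\in\Gamma_1$. By the Leibniz rules, these restrict to \eqref{eq:pm}, and they have $\mu(x)=\mu(\bar x)=0$. So they extend the necklace operations.

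Give weight $\beta$ to all the $x_0$, or to all the $x_1$, with $x\in\Gamma_1$, and weight zero to the other arrows. No two squares of nonzero weight are then adjacent, so $r_q=r_0+\beta r^\pm$. The gauged Poisson condition is a system of homogeneous quadratic equations. By Theorem \ref{thm:rect} it therefore holds for every $\alpha r_0+\beta r^\pm$, and Theorem \ref{thm:main} applies. Finally, the automorphism $x_0\leftrightarrow\bar x_1$, $x_1\leftrightarrow\bar x_0$ of $Q$ sends $r^-$ to $-r^+$.
\end{proof}

Now let $\Gamma$ be a single loop $x$, and put $y=\bar x$, so that $\Sigma_\Gamma$ is the one-holed torus. Set
\[
p_0(x)=1\otimes1,\qquad p_1(x)=\tfrac12(x\otimes1+1\otimes x),\qquad p_2(x)=x\otimes x .
\]

\begin{prop}\label{prop:nine}
For every polynomial $f=\sum_{k,l\le2}f_{kl}x^ky^l$, the double bracket
\[
\db{x,x}=\db{y,y}=0,\qquad\db{x,y}=\sum_{k,l}f_{kl}\;p_l(y)'p_k(x)'\otimes p_k(x)''p_l(y)'',
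\]
with $\mu(x)=\mu(y)=0$, defines an IBL structure on the loops in the one-holed torus. The polynomials $1$, $-xy$ and $x^2y^2$ give the necklace, Goldman-Turaev and augmented necklace structures, respectively.
\end{prop}
\begin{proof}
Let $U_x$ and $U_y$ be spanned by $x_0,x_1$ and by $y_0,y_1$. The Leibniz rules identify these brackets with the operators $r=\phi-\phi^{21}$ for $\phi\in\mathfrak{sl}(U_x)\otimes\mathfrak{sl}(U_y)$. Here $E_{10}$, $\frac12(E_{00}-E_{11})$ and $-E_{01}$ correspond to $p_0$, $p_1$ and $p_2$. Since $h=(x_0\,y_1\,x_1\,y_0)$ and $\eps_v=0$, the bracket $r_0$ corresponds to $f=-xy$.

It remains to show that $r$ is gauged Poisson. This condition is closed and invariant under $SL(U_x)\times SL(U_y)$. After extending scalars, we may therefore take $\phi=\sum_{k=1}^3J_k\,\alpha_k\otimes\beta_k$, where $\alpha_k$ and $\beta_k$ are the Pauli matrices on $U_x$ and $U_y$. Let $\alpha_0$ and $\beta_0$ be the identities of these spaces. Then
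\[
-T=\sum_{k,l}J_kJ_l\cyc(\alpha_k\otimes\beta_k\beta_l\otimes\alpha_l+\beta_k\otimes\alpha_k\alpha_l\otimes\beta_l).
\]
Modulo gauge terms we may use $\alpha_0+\beta_0=0$ in any factor. In two consecutive factors we may use the relations $(\alpha_k\otimes1)P=0$ on $U_x\otimes U_x$, that is,
\[
\textstyle\sum_{k=0}^3\alpha_k\otimes\alpha_k=0,\qquad
\mathrm i(\alpha_2\otimes\alpha_3-\alpha_3\otimes\alpha_2)=\alpha_0\otimes\alpha_1+\alpha_1\otimes\alpha_0
\]
and the images of the latter under cyclic permutation of $1,2,3$. The same relations hold for $\beta$.

The coefficient of $J_2J_3$ in $T$ becomes $\cyc(\beta_1\otimes\alpha_0\otimes\alpha_1+\beta_1\otimes\alpha_1\otimes\alpha_0)$ plus the same with $\alpha$ and $\beta$ exchanged. This vanishes because $\alpha_0+\beta_0=0$, and the other mixed coefficients follow by symmetry. The relations also show that $\cyc(\alpha_0\otimes\alpha_k\otimes\alpha_k)$ is independent of $k\in\{1,2,3\}$, and hence equals $-\frac13\cyc\alpha_0^{\otimes3}$. So the coefficient of $J_kJ_k$ is $-\frac13\cyc(\alpha_0^{\otimes3}+\beta_0^{\otimes3})$, which vanishes too.
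\end{proof}

\section{The elliptic case}\label{sec:ell}
Let $\Lambda\subset\mathbb Z^2$ have finite index. Take $Q_1=\mathbb Z^2/\Lambda$, let $h$ and $v$ be the translations by $(1,0)$ and $(0,1)$, of orders $n_h$ and $n_v$, and give every square the same weight $q$. Then
\begin{equation}\label{eq:ell}
\db{a,b}_q=\db{a,b}_0+\sum_{\substack{kl>0\\a+(k,l)=b}}\operatorname{sgn}(k)\,q^{kl}\,\big(a+(0,l)\big)\otimes\big(a+(k,0)\big).
\end{equation}
We call the resulting IBL algebra $\LL_q$ the \textit{elliptic Goldman-Turaev bialgebra}. Its structure constants are instances of Kronecker's double series, which also underlies the elliptic brackets of \cite{Pol1,OS}. Taking $Q_1=\mathbb Z/m$, with $h$ and $v$ both translation by $1$, gives every genus with one or two boundary components. Taking $v=h^{-1}$ instead gives the sphere with $m$ holes.

\begin{expl}
The one-holed torus of Proposition \ref{prop:nine} has $Q_1=\mathbb Z/4$, with $h$ and $v$ the translations by $1$ and $2$. Abelianise \eqref{eq:ell} and use Jacobi's two-square theorem. The Poisson bracket on the $GL_1$-character variety comes out as
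\[
\{x,y\}=\tfrac14\vartheta_2^2\,(1+x^2)(1+y^2)-\vartheta_3^2\,xy,
\]
where $\vartheta_2$ and $\vartheta_3$ are the theta constants of nome $q^2$. For $0<|q|<1$ it vanishes on a smooth curve of genus one, whereas Goldman's bracket $\{x,y\}=-xy$ vanishes nowhere. So no algebraic change of coordinates removes the deformation.
\end{expl}

There is, however, a transcendental change of coordinates. A \textit{staircase with corner $a\in\mathbb Z^2$} is a bi-infinite lattice path $\lambda$ with steps west and north, which begins along the row of $a$ and ends along the column of $a$. It cuts a Young diagram, of area $\area\lambda$, out of the quadrant north-east of $a$. Its turning points $p_0,\dots,p_{2d}$, read modulo $\Lambda$, spell a walk
\[
x_\lambda=p_0\,p_1^{-1}p_2\cdots p_{2d}
\]
with the same endpoints as the arrow $a$. Define
\[
\Theta(a)=\sum_{\lambda\text{ with corner }a}q^{\area\lambda}\,x_\lambda=a+q\,(ha)(hva)^{-1}(va)+\cdots .
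\]
This determines a continuous automorphism of $\At[\![q]\!]$.

\begin{thm}\label{thm:theta}
Over $\Bbbk[\![q]\!]$, the map $\Theta$ induces an isomorphism of Lie bialgebras from $\LL_q$ to $\LL_0$.
\end{thm}
\begin{proof}
\textit{Step 1: a correction that does not affect loops.} For a double derivation $D$, put
\begin{align*}
\db{x,y}_D&=D(y)'x\otimes D(y)''-D(y)'\otimes xD(y)''-D(x)''\otimes D(x)'y+yD(x)''\otimes D(x)',\\
\mu_D(x)&=|D(x)'|\otimes D(x)''+|D(x)''|\otimes D(x)'.
\end{align*}
The first formula defines a double bracket, and the pair satisfies \eqref{eq:mu}. The associated bracket and cobracket on $\LL$ are both zero. It therefore suffices to find $D$ such that, for all arrows $a$ and $b$,
\begin{equation}\label{eq:goal}
\db{\Theta a,\Theta b}_0=(\Theta\otimes\Theta)\db{a,b}_q+\db{\Theta a,\Theta b}_D,\qquad\mu_0(\Theta a)=\mu_D(\Theta a).
\end{equation}

The visits of $x_\lambda$ are the maximal straight segments $I$ of $\lambda$. Horizontal segments are visits to sources, and vertical ones are visits to sinks. For a finite segment, let $\rho(I)=0$ and let $\ell(I)$ be its length. For each of the two rays, let $\rho(I)=1$ and let $-\ell(I)$ be the distance from its endpoint to the corner $a$. Define $D$ on the generators $\Theta a$ by
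\[
D(\Theta a)=\sum_\lambda q^{\area\lambda}\Big(\sum_{I\text{ horizontal}}\frac{\ell(I)}{n_h}\,x_1\otimes x_2-\sum_{I\text{ vertical}}\frac{\ell(I)}{n_v}\,x_1\otimes x_2\Big),
\]
where $I$ cuts $x_\lambda$ as $x_1x_2$.

\textit{Step 2: two staircases in the plane.} On a row or column of $\mathbb Z^2$, put $\tilde\eps(p,p')=\frac12\operatorname{sgn}(p'-p)$. Let $\lambda$ and $\nu$ have corners $a$ and $b=a+(k,l)$. Let $\mathcal B(\lambda,\nu)$ be the first sum in \eqref{eq:visits} for $x_\lambda$ and $x_\nu$, taken over collinear segments only and with $\tilde\eps$ in place of $\eps$. If $m_I$ is the indicator function of $I$, with value $\frac12$ at its endpoints, then
\[
\tilde\eps(\partial I,\partial I')=\tfrac12\rho(I)\rho(I')-m_{I'}(\partial I)=-\tfrac12\rho(I)\rho(I')+m_I(\partial I').
\]
We use the first expression for horizontal segments and the second for vertical ones.

Let $p$ be a common lattice point of $\lambda$ and $\nu$. Record the steps of $\lambda$ into and out of $p$ as $\iota,o\in\{0,1\}$, where $1$ means north, and those of $\nu$ as $\iota',o'$. The exponent of $p$ in $x_\lambda$ is $o-\iota$. So $p$ contributes with coefficient
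\[
\kappa_p=-(o-\iota)\Big(1-\frac{\iota'+o'}2\Big)+(o'-\iota')\frac{\iota+o}2=\iota(1-\iota')-o(1-o').
\]
Let $\alpha$ follow $\nu$ up to $p$ and then $\lambda$, and let $\beta$ follow $\lambda$ up to $p$ and then $\nu$. Writing $[\,\cdot\,]$ for the truth value of a statement, we obtain
\[
\mathcal B(\lambda,\nu)=\sum_{p\in\lambda\cap\nu}\kappa_p\,x_\alpha\otimes x_\beta+\tfrac12[l=0]\,x_\lambda\otimes x_\nu-\tfrac12[k=0]\,x_\nu\otimes x_\lambda .
\]
Parametrise all paths so that a point $(p_1,p_2)$ is reached at time $p_2-p_1$. Then
\begin{equation}\label{eq:tele}
\kappa_p=[\alpha\text{ is strictly above }\beta\text{ just before }p]-[\alpha\text{ is strictly above }\beta\text{ just after }p].
\end{equation}
The staircases $\alpha$ and $\beta$ have corners $c=a+(0,l)$ and $d=a+(k,0)$. The exchange $(\lambda,\nu,p)\mapsto(\alpha,\beta,p)$ is a bijection, and $\area\lambda+\area\nu=\area\alpha+\area\beta+kl$. For fixed $\alpha$ and $\beta$, the sum of \eqref{eq:tele} over their common points telescopes to $[l>0]-[k<0]$. Hence
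\begin{equation}\label{eq:plane}
\sum_{\lambda,\nu}q^{\area\lambda+\area\nu}\,\mathcal B(\lambda,\nu)=\tfrac12(\operatorname{sgn}k+\operatorname{sgn}l)\,q^{kl}\,\Theta c\otimes\Theta d .
\end{equation}

\textit{Step 3: passing to the torus.} On a row or column, with period $n=n_h$ or $n_v$, we have
\begin{equation}\label{eq:period}
\eps(p,p')=\lim_{L\to\infty}\sum_{|g|\le L}\tilde\eps(p,p'+gn)-\frac{p'-p}n .
\end{equation}
Apply this to each coefficient $\eps(\partial I,\partial I')$ in $\db{x_\lambda,x_\nu}_0$. When both segments are rays, subtract the same identity for the pair of corners $(a,b)$. Only finitely many $g$ then contribute, and the linear terms give
\begin{equation}\label{eq:anomaly}
\tfrac1n\big(\rho(I)\ell(I')-\rho(I')\ell(I)\big).
\end{equation}
Summed over all staircases and segments, the terms \eqref{eq:anomaly} are exactly $\db{\Theta a,\Theta b}_D$.

Let $\mathcal B_\infty(\lambda,\nu)$ denote the planar term that was subtracted. It is $\frac12\operatorname{sgn}(k)\,x_\lambda\otimes x_\nu$ if $l=0$, it is $\frac12\operatorname{sgn}(l)\,x_\nu\otimes x_\lambda$ if $k=0$, and it is zero otherwise. We have shown that
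\[
\db{\Theta a,\Theta b}_0-\db{\Theta a,\Theta b}_D=(\Theta\otimes\Theta)\db{a,b}_0+\sum_{\lambda,\nu}\sum_{g\in\Lambda}q^{\area\lambda+\area\nu}(\mathcal B-\mathcal B_\infty)(\lambda,\nu+g).
\]
Each power of $q$ receives finitely many nonzero terms, so we may sum over $\lambda$ and $\nu$ first and use \eqref{eq:plane}. The terms with $kl=0$ cancel against $\mathcal B_\infty$, and the others give the sum in \eqref{eq:ell}. This proves the first equation in \eqref{eq:goal}.

\textit{Step 4: self-intersections.} Apply \eqref{eq:period} to the formula \eqref{eq:visits} for $\mu_0(x_\lambda)$. The two rays of $\lambda$ are not parallel, so no subtraction is needed. The terms \eqref{eq:anomaly} add up to $\mu_D(\Theta a)$. As in Step 2, what remains is a finite sum over pairs of points $p$ and $p+g$ of $\lambda$, in this order, with $g=(-k,l)\in\Lambda$. If $k=0$ or $l=0$, the loop between the two points is constant. So we may assume $k,l>0$.

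Let $\alpha$ be the $g$-periodic path that repeats the part of $\lambda$ from $p$ to $p+g$. Let $\beta$ be the staircase obtained by deleting that part and translating the tail by $-g$; its corner is $a+(k,0)$. The pair contributes $\kappa_p\,|x_\alpha|\otimes x_\beta$, where $|x_\alpha|$ is the loop spelled by one period of $\alpha$ and $\kappa_p$ is given by \eqref{eq:tele}. For fixed $g$, the map $(\lambda,p)\mapsto(\alpha,\beta,p)$ is a bijection onto the triples with $p\in\alpha\cap\beta$.

The area of $\lambda$ depends only on $\alpha$ and $\beta$. Indeed, place $a$ at the origin and write $p=(p_1,p_2)$. Then $\area\lambda$ is $\area\beta+l(p_1-k)$ plus the total height of the $k$ westward steps of $\alpha$ following $p$. Moving $p$ one step west along $\alpha$ changes the last two quantities by $-l$ and $+l$, and moving it north changes neither.

We may therefore sum \eqref{eq:tele} over $p$ with $\alpha$ and $\beta$ fixed. The periodic path $\alpha$ lies below $\beta$ at both ends, so the sum telescopes to zero. This proves the second equation in \eqref{eq:goal}.
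\end{proof}

Now take $\Bbbk=\mathbb C$. The algebra $\At$ is a matrix algebra over $\mathbb C\pi_1\Sigma$; let $J\subset\At$ correspond to the augmentation ideal. By the Leibniz rules and \eqref{eq:mu}, $\br$ and $\delta$ lower the $J$-adic filtration by at most two. They therefore extend to the $J$-adic completion $\widehat\LL_q$.

\begin{cor}\label{cor:formal}
For every complex number $q$ with $|q|<1$, the series $\Theta$ induces an isomorphism of Lie bialgebras $\widehat\LL_q\cong\widehat\LL_0$. In particular, if $\Sigma$ has genus $g$ and one boundary component, then $\widehat\LL_q$ is isomorphic to the completed necklace Lie bialgebra, modulo constants, of the quiver with one vertex and $g$ loops.
\end{cor}
\begin{proof}
Write $(z)_\infty=\prod_{n\ge0}(1-zq^n)$. Modulo a fixed power of $J$, the coordinates of a walk grow polynomially with its length. So $\Theta(a)$ converges for $|q|<1$, and it is congruent to $(q)_\infty^{-1}a$ modulo $J$. Multiply every $\Theta(a)$ by $(q)_\infty$. This changes $\Theta$ by an inner automorphism, and so does not affect loops. We obtain a filtered endomorphism of the completion of $\At$ that depends holomorphically on $q$. It respects $\br$ and $\delta$, by Theorem \ref{thm:theta} and the identity theorem.

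This endomorphism is invertible if it is invertible on $J/J^2$, that is, on $H_1(\Sigma)\subset\mathbb C^{Q_1}$. There it is the restriction of the convolution operator that sends $a$ to the average of $p_0-p_1+\dots+p_{2d}$, taken over staircases with the weights $(q)_\infty q^{\area\lambda}$. Consider a character of $\mathbb Z^2/\Lambda$, with values $\zeta$ and $\eta$ on $(1,0)$ and $(0,1)$. The corresponding eigenvalue is the average of the alternating sum of the values of this character at the turning points, for $a=0$.

Suppose for the moment that $|\eta|<1$, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the rows of the Young diagram. The alternating sum equals $(1-\eta)\sum_{j\ge1}\zeta^{\lambda_j}\eta^{j-1}$. Since $\lambda_j$ counts the columns of height at least $j$, its average is
\[
(1-\eta)\sum_{j\ge1}\eta^{j-1}\prod_{n\ge j}\frac{1-q^n}{1-\zeta q^n}=\frac{(q)_\infty\,(q\zeta\eta)_\infty}{(q\zeta)_\infty\,(q\eta)_\infty},
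\]
by the $q$-binomial theorem. By continuity, the right side is also the eigenvalue when $|\zeta|=|\eta|=1$, and it is nonzero. This proves the first claim.

The second claim follows from the formality theorem of Alekseev, Kawazumi, Kuno and Naef \cite{AKKN}. For such a surface, it identifies the completed Goldman-Turaev bialgebra with the completion of its associated graded, which is the stated necklace Lie bialgebra.
\end{proof}

\end{document}
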